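\documentclass[11pt]{article}

\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\IP}{\mathrm{IP}}
\newcommand{\iP}{\mathrm{ip}}
\newcommand{\CP}{\mathrm{CP}}
\newcommand{\Apx}{\mathrm{Apx}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Short Reduction from Inner Product \\ to Approximate Closest Pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

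\maketitle

\begin{abstract}
We give a short proof of the following theorem of Abboud and Ron-Zewi (ICALP 2024). If the exact bichromatic inner product problem in dimension $c\log N$ has no algorithm with running time $N^{2-\epsilon/2}$, then bichromatic Euclidean closest pair has no $(1+\delta)$-approximation with running time $N^{2-\epsilon}$, for $\delta=\tilde\Theta((\epsilon/c)^2)$.

The original proof keeps its numbers small by running a Merlin-Arthur protocol over many small fields. We work in one large field and write its elements in binary, with digits $\pm1$. All vectors are then sign vectors, and a tensor square maps them directly to a closest pair instance. This removes the Chinese remaindering, the encoding lemma of Chen and Williams, and the intermediate maximum inner product problem.

The proof quotes the same algebraic-geometric codes as the original. An optional appendix replaces these too by an elementary construction, with a loss only in the logarithmic factors.
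\end{abstract}

\section{Introduction}\label{sec:intro}

Many problems ask for a pair with some property, given two sets $A,B\subseteq\{0,1\}^d$ of $N$ vectors each. Trying all pairs takes about $N^2$ steps. Fine-grained complexity uses reductions between such problems to explain why this exponent is hard to lower.

The starting point of our reduction is the \emph{inner product} (IP) \emph{problem}, where the pair $(a,b)\in A\times B$ should satisfy $\ip ab=\sigma$ for a given integer $\sigma$. The \emph{IP assumption} says that for every $\epsilon>0$ there is a constant $c_{\iP}(\epsilon)$ such that no algorithm finds such a pair in time $N^{2-\epsilon}$ when $d=c_{\iP}(\epsilon)\log N$. The algorithm of Alman and Williams \cite{AW15} forces $c_{\iP}(\epsilon)=\tilde\Omega(1/\epsilon)$, where a tilde hides polylogarithmic factors. The assumption follows from the Orthogonal Vectors Conjecture (OVC), which makes the same claim for $\sigma=0$.\footnote{OVC in turn follows from the Strong Exponential Time Hypothesis, refutations of which were announced in October 2026. These are not known to refute OVC; see the account in \cite{Chu26}. The reduction in this paper (Lemma \ref{lem:main}) is unconditional.}

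The target is the \emph{closest pair} (CP) \emph{problem}, which asks for the smallest distance between a point of $A$ and a point of $B$.

\subsection{Hardness of approximating closest pair}

Alman, Chan, and Williams \cite{ACW16} compute a $(1+\delta)$-approximation to Euclidean CP in time $N^{2-\epsilon}$ for $\delta=\tilde\Theta(\epsilon^3)$. Rubinstein \cite{Rub18}, building on Abboud, Rubinstein, and Williams \cite{ARW17}, proved that under OVC the saving $\epsilon$ must tend to zero with $\delta$. Starting from dimension $c\log N$, his reduction gives a $\delta$ that is exponentially small in $c/\epsilon$. Chen and Williams \cite{CW19} raised this to about $(\epsilon/c)^6$, and Abboud and Ron-Zewi \cite{AR24} to about $(\epsilon/c)^2$. We know of no later simplification of the last proof, and recent work still builds on it \cite{CPA26}.

\subsection{Our results}

We give a simpler proof of the main theorem of \cite{AR24}.

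\begin{thm}[\cite{AR24}, Theorem 1.1]\label{thm:main}
Under the IP assumption, for every $\epsilon>0$ there is
$\delta=\tilde\Theta\big((\epsilon/c_{\iP}(\epsilon/2))^2\big)$
such that no algorithm computes a $(1+\delta)$-approximation to Euclidean CP in time $N^{2-\epsilon}$.
\end{thm}

For $\epsilon\le1$ the proof gives $\delta=\Theta(\lambda^{-2}\log^{-8}\lambda)$, where $\lambda=2c_{\iP}(\epsilon/2)/\epsilon$. As in \cite{AR24}, the reduction is deterministic and produces Boolean vectors of dimension $O(\log N)$.

Apart from Bertrand's postulate, the proof quotes one result: the existence of good codes with a multiplication property (Theorem \ref{thm:ag}). All three reductions above use these codes, and the dependence of $\delta$ on $\epsilon$ is decided by what is done after encoding. That part is proved here in full.

\subsection{Proof overview}

We first recall the earlier reductions, since we keep their outline.

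\paragraph{A gap from codes \cite{AW09,ARW17,Rub18}:}
Cut $a$ and $b$ into $k=d/T$ blocks of length $T$, for $T$ slightly larger than $c/\epsilon$. There is time to enumerate all guesses for the $k$ inner products of corresponding blocks, but a wrong guess may be wrong in only one block. Following the Merlin-Arthur (MA) protocol of Aaronson and Wigderson, one therefore encodes the blocks so that their inner products form a codeword. A wrongly guessed codeword is then wrong in a constant fraction of places. The field has characteristic $p>T$, so that the inner products of the original blocks can be read from their residues.

\paragraph{Squaring the error \cite{CW19}:}
Chen and Williams guess the inner products of the encoded blocks over the integers, and charge a guess $\mu$ for $\ip xy$ the penalty $(\ip xy-\mu)^2$. If $x$ and $y$ have entries up to $p$, their encoding lemma expresses this penalty by Boolean vectors of length $O(T^2p^4)$. For $p$ near $T$ the relative gap is about $T^{-6}$.

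\paragraph{Many small primes \cite{AR24}:}
Abboud and Ron-Zewi bring $p$ down to $\polylog(T)$. Adapting a protocol of Chen \cite{Che20}, they use $O(\log T)$ primes, each with its own code, and check all the resulting codewords against one integer vector.

\paragraph{This work: one prime and binary digits.}
The cost of squaring depends on the size of the entries, and these can be made small without changing the field. To handle the field $\F_{p^2}$, the protocol of \cite{AR24} already splits each element into two coordinates. We continue splitting down to binary digits, writing
$$x=\sum_\alpha w_\alpha x_\alpha,\qquad y=\sum_\beta w_\beta y_\beta,\qquad
\ip xy=\sum_{\alpha,\beta}w_\alpha w_\beta\ip{x_\alpha}{y_\beta},$$
with $O(\log p)$ fixed field elements $w_\alpha$ and with $x_\alpha,y_\beta\in\{\pm1\}^T$. Guessing all the integers $\ip{x_\alpha}{y_\beta}$ costs only a factor of $O(\log^2p)$, so one prime $p>T$ suffices. Moreover, the tensor square of a sign vector is a sign vector, so the penalty is a Hamming distance up to shift and scaling.

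Both devices are standard. Binary decomposition is used to keep coefficients small in lattice cryptography \cite{BV11}, for example, and tensor squares appear in the reductions of \cite{Wil18,CW19}. Our observation is that together they already give the quadratic dependence.

\paragraph{Paper organization.}
Section \ref{sec:prelim} fixes notation and states the theorem on codes. Section \ref{sec:cert} carries out the binary decomposition, Section \ref{sec:red} gives the reduction, and Section \ref{sec:apps} deduces Theorem \ref{thm:main}. Appendix \ref{sec:elem}, which these sections do not use, shows how to avoid algebraic geometry.

\section{Preliminaries}\label{sec:prelim}

Logarithms are to base $2$, and $[n]=\{1,\ldots,n\}$. For vectors $u,v$ over the integers or a field, we write $u(i)$ for an entry, $\ip uv=\sum_iu(i)v(i)$ for the inner product, $u\star v$ for the entrywise product, and $\Delta(u,v)$ for the Hamming distance. The vector $u\otimes u$ has entries $u(i)u(j)$, so $\ip{u\otimes u}{v\otimes v}=\ip uv^2$. For $u,v\in\{\pm1\}^D$ we have $\Delta(u,v)=(D-\ip uv)/2$. Column $j$ of a matrix $a$ is $\col_j(a)$.

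\subsection{Problems in fine-grained complexity}

In both problems, the input contains sets $A,B\subseteq\{0,1\}^d$ with $|A|=|B|=N$. In particular $d\ge\log N$.

\begin{defn}[Inner Product]
In $\IP_{N,d}$ the input also contains $\sigma\in\{0,\ldots,d\}$. The task is to find $(a,b)\in A\times B$ with $\ip ab=\sigma$, or to report that there is none.
\end{defn}

\begin{defn}[Approximate Closest Pair]
For a metric $\dist$ and $\delta>0$, the task in $\delta$-$\Apx$-$\CP_{N,d,\dist}$ is to return a value between $M$ and $(1+\delta)M$, for $M=\min_{a\in A,b\in B}\dist(a,b)$.
\end{defn}

Our reduction solves the search version of IP, so Theorem \ref{thm:main} holds whether the assumption is made about search or about decision.

\subsection{Error-correcting codes}

A \textsf{systematic linear code} over a field $\F$ is a linear map $C:\F^k\to\F^n$ such that $C(x)$ begins with $x$. We use the codes on the curves of Garcia and Stichtenoth \cite{GS96}, which can be constructed efficiently by \cite{SAKSD01}.

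\begin{thm}[\cite{GS96,SAKSD01}; see \cite{Rub18}, Theorem 2.4]\label{thm:ag}
For every sufficiently large prime $p$ and every $k\ge1$, there is a systematic linear code $C:\F^k\to\F^n$ over $\F=\F_{p^2}$, with $n=O(k)$, such that distinct vectors in
$$C_\star:=\spn\{C(x)\star C(y)\mid x,y\in\F^k\}$$
differ in at least $k/10$ entries. The constant in $O(k)$ is absolute.\footnote{To see that it does not depend on $p$, recall that level $j$ of the tower in \cite{GS96} has genus $g\le p^j$, with $g=0$ for $j=1$, and has at least $p^j(p-1)$ rational places besides $P_\infty$. For $p\ge11$, the first level with $p^j(p-5)\ge4k$ has $g\le8k$ and at least $n:=4(k+g)\le36k$ such places. The space $L((k+g-1)P_\infty)$ has dimension at least $k$, and a nonzero sum of products of two of its functions has fewer than $n/2$ zeros.} For fixed $p$, the matrix of $C$ can be computed in time $\poly(k)$.
\end{thm}

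\section{Certificates for IP over a binary alphabet}\label{sec:cert}

We certify the value of $\ip ab$ by a list of inner products of short sign vectors. In the language of MA protocols, the set $\calM_\sigma$ below consists of the messages by which Merlin may claim that $\ip ab=\sigma$. Let $\Sigma:=\{-T,-T+2,\ldots,T\}$ be the set of possible sums of $T$ signs.

\begin{thm}[Certificates for $\IP$]\label{thm:cert}
Let $p=T+1$ be a sufficiently large prime, and let $d=kT$. There are an integer $R\le Kk\log^2T$, where $K$ is an absolute constant, sets $\calM_0,\ldots,\calM_d\subseteq\Sigma^R$, and injective maps $a\mapsto(x_r(a))_{r\in[R]}$ and $b\mapsto(y_r(b))_{r\in[R]}$ from $\{0,1\}^d$ to $(\{\pm1\}^T)^R$, such that the vector
$$m_{a,b}:=\big(\ip{x_r(a)}{y_r(b)}\big)_{r\in[R]}\in\Sigma^R$$
satisfies the following:
\begin{itemize}
\item (Completeness) If $\ip ab=\sigma$, then $m_{a,b}\in\calM_\sigma$.
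\item (Soundness) If $\ip ab\ne\sigma$, then $\Delta(m_{a,b},m)\ge k/10$ for every $m\in\calM_\sigma$.
\end{itemize}
For fixed $T$, evaluating the maps and testing membership in $\calM_\sigma$ take time $\poly(d)$.
\end{thm}

Take $\F$, $C$, and $C_\star$ from Theorem \ref{thm:ag}. The sums $\pm1\pm2\pm4\pm\cdots\pm2^{\lceil\log p\rceil-1}$ form a run of at least $p$ consecutive odd integers, so they cover all residues modulo the odd prime $p$. Multiplying these powers of two by a basis of $\F$ over $\F_p$ gives $w_1,\ldots,w_\ell\in\F$, with $\ell=2\lceil\log p\rceil$, such that every element of $\F$ has the form $\pm w_1\pm\cdots\pm w_\ell$. Fix one such expansion for each element.

\paragraph{The construction:}
Arrange $a$ as a $k\times T$ matrix with rows $a_1,\ldots,a_k$. Applying $C$ to each column gives a matrix with rows $\hat a_1,\ldots,\hat a_n\in\F^T$, where $\hat a_i=a_i$ for $i\le k$. Expand every entry, to get
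$$\hat a_i=\sum_{\alpha=1}^\ell w_\alpha\, a_{i,\alpha},\qquad a_{i,\alpha}\in\{\pm1\}^T.$$
Treat $b$ in the same way. The index $r$ ranges over the $R=n\ell^2=O(k\log^2T)$ triples $(i,\alpha,\beta)$, and we set $x_r(a):=a_{i,\alpha}$ and $y_r(b):=b_{i,\beta}$. The digits determine $a$ and $b$, so both maps are injective.

For $m\in\Sigma^R$, define $\bar m\in\F^n$ by
$$\bar m(i):=\sum_{\alpha,\beta}w_\alpha w_\beta\, m(i,\alpha,\beta).$$
Put $m$ in $\calM_\sigma$ if $\bar m\in C_\star$, the first $k$ entries of $\bar m$ lie in $\F_p=\{0,\ldots,T\}$, and these entries add up to $\sigma$ as integers. The maps and the membership test are computable in time $\poly(d)$ by linear algebra.

\paragraph{Completeness:}
By bilinearity, $\bar m_{a,b}(i)=\ip{\hat a_i}{\hat b_i}$ in $\F$. Hence
$$\bar m_{a,b}=\sum_{j=1}^TC(\col_j(a))\star C(\col_j(b))\in C_\star.$$
The first $k$ entries are the integers $\ip{a_i}{b_i}\in\{0,\ldots,T\}$, whose sum is $\ip ab$.

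\paragraph{Soundness:}
Let $m\in\calM_\sigma$ with $\sigma\ne\ip ab$. Both $\bar m$ and $\bar m_{a,b}$ lie in $C_\star$, and they are distinct because their first $k$ entries have different integer sums. So they differ at $k/10$ or more indices $i$. For each such $i$, the vectors $m$ and $m_{a,b}$ differ at some triple $(i,\alpha,\beta)$. \qed

\section{From IP to Apx-CP}\label{sec:red}

We now turn each certificate into one instance of closest pair in the Hamming metric.

\begin{lem}[From $\IP$ to $\Apx$-$\CP_\Delta$]\label{lem:main}
Let $0<\epsilon\le1$, $c\ge1$, and $\lambda:=2c/\epsilon$. There is $\delta=\Theta(\lambda^{-2}\log^{-8}\lambda)$ with the following property. If $\delta$-$\Apx$-$\CP_{N,D,\Delta}$ can be solved in time $O(N^{2-\epsilon})$ for $D=O_{c,\epsilon}(\log N)$, then $\IP_{N,d}$ can be solved in time $o(N^{2-\epsilon/2})$ for $d=c\log N$.
\end{lem}

\paragraph{The reduction:}
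Let $A,B,\sigma$ be the input, and let $T+1$ be a prime, chosen below as a function of $\lambda$. Pad the vectors with zeros to length $kT$, where $k=\lceil d/T\rceil$, and apply Theorem \ref{thm:cert}. For each $\mu\in\Sigma$, fix $z_\mu\in\{\pm1\}^T$ whose entries add up to $-\mu$. Given $m\in\calM_\sigma$, $a\in A$, and $b\in B$, form the sign vectors
$$u_r:=(x_r(a),z_{m(r)}),\qquad v_r:=(y_r(b),1,\ldots,1)$$
of length $2T$, so that $\ip{u_r}{v_r}=m_{a,b}(r)-m(r)$. Define
$$f_m(a):=(u_r\otimes u_r)_{r\in[R]},\qquad g(b):=(-v_r\otimes v_r)_{r\in[R]}.$$
These are sign vectors of length $D:=4T^2R$, which become Boolean on renaming $-1$ as $0$. The maps $f_m$ and $g$ are injective, since a sign vector is determined by its tensor square and its last entry.

For every $m\in\calM_\sigma$, run the approximation algorithm on the sets $f_m(A)$ and $g(B)$, with
$$\delta:=\frac1{20KT^2\log^2T}.$$
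Accept if some run returns a value smaller than $D/2+k/5$.

\paragraph{Correctness:}
We have $\ip{f_m(a)}{g(b)}=-\sum_r\ip{u_r}{v_r}^2$, and therefore
\begin{equation}\label{eq:dist}
\Delta(f_m(a),g(b))=\frac D2+\frac12\sum_{r\in[R]}\big(m_{a,b}(r)-m(r)\big)^2.
\end{equation}
Suppose that $\ip ab=\sigma$ for some pair. By completeness there is a run with $m=m_{a,b}$, in which this pair is at distance $D/2$. That run returns at most $(1+\delta)D/2\le D/2+k/10$, so we accept.

Suppose that there is no such pair. By soundness, the sum in \eqref{eq:dist} always has at least $k/10$ nonzero terms. Each of them is at least $4$, as the elements of $\Sigma$ have the same parity. So all distances are at least $D/2+k/5$, and we reject.

\paragraph{Running time:}
The number of candidates for $m$ is
$$(T+1)^R=2^{O((d/T+1)\log^3T)}.$$
By Bertrand's postulate, we can choose the prime $T+1$ between $K'\lambda\log^3\lambda$ and twice this number. If the absolute constant $K'$ is large enough, there are then $O_{c,\epsilon}(N^{\epsilon/4})$ candidates, and $D=O_{c,\epsilon}(\log N)$. Testing a candidate and building its instance takes time $N\cdot\polylog(N)$, and the run takes time $O(N^{2-\epsilon})$. So we decide whether a pair exists in time $N^{2-3\epsilon/4}\cdot\polylog(N)$.

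To find the pair, cover each of $A$ and $B$ by two subsets of size $\lceil N/2\rceil$, test the four combinations, and continue with one that is accepted. Keep $d$ and $T$ fixed, and switch to exhaustive search once the sets have size at most $\sqrt N$. This takes $O(\log N)$ tests, so the total time is $o(N^{2-\epsilon/2})$. The same bound holds for a randomized approximation algorithm, if each run is replaced by the median of $O(\log N)$ repetitions.

\paragraph{Approximation parameter:}
Since $T=\Theta(\lambda\log^3\lambda)$, we have $\delta=\Theta(\lambda^{-2}\log^{-8}\lambda)$. \qed

\section{Applications}\label{sec:apps}

\paragraph{Closest pair in the Euclidean metric.}
On Boolean vectors the Hamming distance is the square of the Euclidean distance, which gives the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $\epsilon\le1$, since any multiplicative approximation decides whether $A$ and $B$ intersect, and this takes time $\Omega(N)$. Let $c=c_{\iP}(\epsilon/2)$, and take $\delta\le1$ from Lemma \ref{lem:main}. Suppose that Euclidean CP has a $(1+\delta/3)$-approximation in time $N^{2-\epsilon}$. As $(1+\delta/3)^2\le1+\delta$, squaring its output solves $\delta$-$\Apx$-$\CP_{N,D,\Delta}$. The lemma then solves $\IP_{N,c\log N}$ in time $o(N^{2-\epsilon/2})$, contrary to the IP assumption. Finally, $\delta/3=\tilde\Theta((\epsilon/c)^2)$.
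\end{proof}

\begin{rem}[Related problems]
The same argument applies to the $\ell_\rho$ distance for any fixed $\rho>0$, which equals $\Delta^{1/\rho}$ on Boolean vectors. Dropping the minus sign in $g$ replaces each distance $\Delta$ by $D-\Delta$, and gives the theorem for bichromatic furthest pair. Writing the two signs as $(1,0)$ and $(0,1)$ turns a distance $\Delta$ into an inner product $D-\Delta$, and gives it for additive approximation of maximum inner product. The consequences for edit distance and nearest neighbor search in \cite[Section 5]{AR24} follow from the Hamming case by the known reductions cited there.
\end{rem}

\appendix

\section{Avoiding algebraic geometry}\label{sec:elem}

This appendix proves Theorem \ref{thm:main} without Theorem \ref{thm:ag}. We construct weaker codes, whose length grows polynomially with $p$, and compensate by returning to the small primes of \cite{Che20,AR24}. The power of $\log\lambda$ in $\delta$ becomes a very large absolute constant.

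\begin{thm}\label{thm:elem}
For every prime $p\ge80$ and every $k\ge1$, there are systematic linear codes $C,C':\F_p^k\to\F_p^n$, with $n\le p^{O(1)}k$, such that distinct vectors in $C_\star:=\spn\{C(x)\star C'(y)\mid x,y\in\F_p^k\}$ differ in at least $k$ entries. For fixed $p$, their matrices can be computed in time $\poly(k)$.
\end{thm}

The construction adapts two ideas of Li \cite{Li26}, who builds on Dinur, Liu, and Zhang \cite{DLZ25}: the two factors of a product should vary in different directions, and their dimensions can be bounded by placing lifted codes on blocks of bounded size. Li constructs locally testable codes in characteristic two, over a noncommutative algebra. We need other characteristics and common systematic positions, but no local testability, and can use the groups of Kaufman and Oppenheim \cite{KO18} directly.

We start with the rate bound for lifted codes, due to Guo, Kopparty, and Sudan \cite{GKS13}.

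\begin{lem}\label{lem:lines}
Let $p\ge80$ be prime and $s=p^h$, where $h$ is a sufficiently large absolute constant. The functions $\F_s^{40}\to\F_p$ that sum to zero on every affine line form a subspace of codimension at most $s^{40}/8$.
\end{lem}

\begin{proof}
The constraints have coefficients in $\F_p$, so the codimension is the same for functions with values in $\F_s$. These have a basis of monomials with exponents in $\{0,\ldots,s-1\}$. A monomial of total degree less than $s-1$ satisfies the constraints, because $\sum_{\alpha\in\F_s}\alpha^i=0$ for $0\le i<s-1$. A function satisfies them if and only if its $p$-th power does. Taking the $p$-th power of a monomial rotates the $h$ base-$p$ digits of each exponent, since $\alpha^s=\alpha$.

Suppose that in some digit position, all $40$ exponents have a digit smaller than $\lfloor p/80\rfloor$. Rotating that position to the top gives total degree less than $s/2$, so the monomial satisfies the constraints. For a random monomial, each position has this property independently with probability at least $160^{-40}$. For large $h$, at least $7/8$ of the monomials have such a position.
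\end{proof}

\paragraph{The construction:}
Take $s$ as in the lemma, and let $q=s^{10}$. Consider $4\times4$ matrices over $\F_q[X]/(X^L)$, where $L\ge4$, with matrix units $e_{ij}$ indexed modulo $4$. Put
$$h_i(\alpha):=I+\alpha Xe_{i,i+1},\qquad H_i:=\{h_i(\alpha)\mid\alpha\in\F_q\},$$
and let $G$ be the group generated by $H_1,\ldots,H_4$. Then $P:=H_1H_3$ and $Q:=H_2H_4$ are abelian subgroups of order $q^2$, and shifting the indices is an automorphism of $G$.

Over $\F_q[X]$, the matrix $h_1(1)h_2(1)h_3(1)h_4(1)$ has degree $4$ and nonconstant trace $4+X^4$. Its powers are therefore distinct, and $|G|\ge L/4$. Increasing $L$ by one multiplies $|G|$ by at most $q^{16}$, and $|G|\le q^{64}$ for $L=4$. So the least $L\ge4$ with $|G|\ge2q^2k$ gives $n:=|G|\le q^{64}k$.

Call $\phi:G\to\F_p$ \emph{balanced along $H_i$} if
$$\sum_{\alpha\in\F_s}\phi(g\,h_i(\alpha\beta))=0\qquad\text{for all }g\in G\text{ and }\beta\in\F_q\setminus\{0\}.$$
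Let $V$ be the space of functions that are constant on each coset $gP$ and balanced along $H_2$ and $H_4$. Let $V'$ be the space of functions that are constant on each coset $gQ$ and balanced along $H_1$ and $H_3$. In a product of a function in $V$ and a function in $V'$, one factor is constant along any given $H_i$ and the other is balanced. Hence \emph{every sum of such products is balanced along all four subgroups}.

\paragraph{Dimension:}
The conjugate of $h_2(\gamma)$ by $h_1(\alpha)h_3(\beta)\in P$ is
$$I+\gamma\,(Xe_{23}+\alpha X^2e_{13}-\beta X^2e_{24}-\alpha\beta X^3e_{14}).$$
These conjugates generate the subgroup $U=I+\spn_{\F_q}\{Xe_{23},X^2e_{13},X^2e_{24},X^3e_{14}\}$. It is a copy of the vector space $\F_q^4\cong\F_s^{40}$, is normalized by $P$, and meets $P$ trivially.

Let $\phi$ be constant on the cosets of $P$. Its restriction to a coset $gUP$ amounts to an arbitrary function $u\mapsto\phi(gu)$ on $U$. For $u\in U$ and $\pi\in P$,
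$$\phi(gu\pi\,h_2(\alpha\beta))=\phi(g\cdot u\pi h_2(\alpha\beta)\pi^{-1}),$$
and $u\pi h_2(\alpha\beta)\pi^{-1}$ traces an affine line in $U$ as $\alpha$ ranges over $\F_s$. Apply Lemma \ref{lem:lines} to each coset $gUP$. Out of the $\nu:=n/q^2$ dimensions available to $\phi$, balance along $H_2$ costs at most $\nu/8$. By symmetry so does balance along $H_4$. Thus $\dim V\ge3\nu/4$, and likewise $\dim V'\ge3\nu/4$.

By Hall's theorem, some set $Y\subseteq G$ of size $\nu$ meets every coset $gP$ and every coset $gQ$ exactly once. Restriction to $Y$ is injective on both $V$ and $V'$, so each space takes arbitrary values on some $3\nu/4$ or more positions of $Y$. At least $\nu/2\ge k$ positions serve for both. Listing $k$ of them first, we obtain systematic linear codes $C$ and $C'$ with images in $V$ and $V'$. Enumerating $G$, finding $Y$, and the linear algebra all take time $\poly(k)$ for fixed $p$.

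\paragraph{Expansion:}
We use the method of angles between subgroups \cite{DJ02}, in an iterative form like that of \cite{Opp17}. For $f:G\to\mathbb R$, let $E_if(g)$ be the average of $f$ over $gH_i$. Define $E_{ij}$ in the same way for the subgroup generated by $H_i$ and $H_j$. These are orthogonal projections for the Euclidean norm. Put $W:=E_1E_2E_3E_4$ and $\eta:=\sqrt{2/q}$, which is as small as we wish for large $h$. We claim that
\begin{equation}\label{eq:mix}
\|Wf-\mathbb E f\|=O(\eta)\|f\|,
\end{equation}
where $\mathbb Ef$ is the constant function with the same mean as $f$.

First, $\|E_iE_j-E_{ij}\|\le\eta$ for $i\ne j$. The difference is zero when $H_i$ and $H_j$ commute, so by symmetry and taking adjoints it suffices to treat $H_1$ and $H_2$. For uniform $\alpha,\beta,\alpha'\in\F_q$, consider
$$h_1(\alpha)h_2(\beta)h_1(\alpha')=I+(\alpha+\alpha')Xe_{12}+\beta Xe_{23}+\alpha\beta X^2e_{13}.$$
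Given $\beta\ne0$, the pair $(\alpha+\alpha',\alpha\beta)$ is uniform. So this matrix is within statistical distance $1/q$ of uniform on the group generated by $H_1$ and $H_2$. Hence $\|E_2E_1-E_{12}\|^2=\|E_1E_2E_1-E_{12}\|\le2/q$.

Next let $\Phi(f):=\sum_i\|f-E_if\|\le4\|f\|$. The triangle inequality gives $\Phi(E_jf)\le5\Phi(f)$, and shows that $\|f-E_iE_jf\|$ and $\|f-Wf\|$ are at most $\Phi(f)$. For $f':=f-E_{ij}f$ we have
$$\|E_iE_jf-E_{ij}f\|=\|(E_iE_j-E_{ij})f'\|\le\eta\|f'\|.$$
It follows that $\|f'\|\le\Phi(f)+\eta\|f'\|$, so $\|f'\|\le2\Phi(f)$ and
$$\|E_iE_jf-E_jE_if\|\le4\eta\,\Phi(f).$$
At most three swaps of adjacent factors turn $E_iW$ into $W$, using $E_i^2=E_i$. Therefore $\Phi(Wf)=O(\eta)\Phi(f)$, and
$$\sum_{t\ge1}\|W^tf-W^{t+1}f\|\le\sum_{t\ge1}\Phi(W^tf)=O(\eta)\|f\|.$$
So $W^tf$ converges to a function within distance $O(\eta)\|f\|$ of $Wf$. The limit has $\Phi=0$, so it is invariant under every $H_i$, and hence constant. Since $W$ preserves the mean, the limit is $\mathbb Ef$. This proves \eqref{eq:mix}.

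\paragraph{Distance:}
Let $S$ be the support of a nonzero $\phi\in C_\star$, and let $f$ be the indicator function of $S$. Fix $g\in S$ and $i$. As $\phi$ is balanced along $H_i$, each of the $(q-1)/(s-1)\ge q/s$ one-dimensional $\F_s$-subspaces of $\F_q$ contains some $\gamma\ne0$ with $gh_i(\gamma)\in S$. Thus $E_if\ge f/s$ pointwise, and so $Wf\ge f/s^4$. By \eqref{eq:mix},
$$\frac{|S|}{s^4}\le\ip f{Wf}\le\frac{|S|^2}n+O(s^{-5})\,|S|.$$
For large $h$ this gives $|S|\ge n/(2s^4)\ge k$, which proves Theorem \ref{thm:elem}. \qed

\paragraph{Certificates from these codes:}
Given $T$, let $\Pi$ consist of the first $\lceil\log(T+1)\rceil$ primes above $80$. Their product exceeds $T$, and each is $O(\log^2T)$ by Chebyshev's bound. For each $p\in\Pi$, carry out the construction of Section \ref{sec:cert} over $\F_p$, with weights $1,2,\ldots,2^{\lceil\log p\rceil-1}$, encoding $a$ by $C$ and $b$ by $C'$. Concatenate the resulting lists of sign vectors, so that $R\le k\cdot\polylog(T)$.

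Put $m=(m_p)_{p\in\Pi}$ in $\calM_\sigma$ if each $\bar m_p$ lies in the space $C_\star$ for $p$, and there are integers $\sigma_1,\ldots,\sigma_k\in\{0,\ldots,T\}$ with sum $\sigma$ such that $\bar m_p(i)\equiv\sigma_i\pmod p$ for all $p\in\Pi$ and $i\le k$. The residues determine each $\sigma_i$, so this is easy to test. Completeness holds with $\sigma_i=\ip{a_i}{b_i}$. If $\sigma\ne\ip ab$, then some $\sigma_i$ differs from $\ip{a_i}{b_i}$ modulo some $p\in\Pi$. The two codewords for this prime differ in at least $k$ entries, and soundness follows as before.

So Theorem \ref{thm:cert} holds with $\log^2T$ replaced by $\log^\kappa T$, for an absolute constant $\kappa$. Section \ref{sec:red} then applies with $T=\Theta(\lambda\log^{\kappa+1}\lambda)$, and gives $\delta=\Theta(T^{-2}\log^{-\kappa}T)=\tilde\Theta((\epsilon/c)^2)$.

\end{document}
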